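# Counting the anomalies in three-dimensional Navier–Stokes turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For regular Navier–Stokes flows, Gibbon singled out disjoint "anomalies" in which the vorticity gradient exceeds a multiple of the cubed local Reynolds number. Their number and shape were left undetermined. Without assuming regularity, we bound the time-averaged volume, area, total curvature and Betti numbers of these regions at all intensities. Measure intensity as a wavenumber. Then the sum of the peak intensities of *all* anomalies obeys the $Re^3$ bound previously known for the highest peak alone. The mean number of distinct structures of intensity above $\kappa$ is at most $C\,Re^3/\kappa$, which is Landau's $Re^{9/4}$ at the Kolmogorov wavenumber. Exact steady solutions show that the bounds on volume, area and filament length are sharp in terms of the dissipation.

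## 1 Introduction

Small-scale activity in a turbulent fluid is confined to isolated regions, as Batchelor and Townsend observed [1]. Simulations resolve these regions into sheets and tubes, whose geometry and topology can be measured [12, 21]. This paper asks how much of that complexity the Navier–Stokes equations allow.

Gibbon [15] divided space-time into two parts. In $\mathbb R^+$ the local number of degrees of freedom is at most of order $\mathcal R_u^3$, apart from a forcing term, where $\mathcal R_u$ is the local Reynolds number. In $\mathbb R^-$, a union of disjoint anomalies, the inequality is reversed. He also deduced from Foias, Guillopé and Temam [14] that suitable powers of $\|\omega\|_{2m}$ and $\|\nabla\omega\|_{2m}$ have time averages $O(Re^3)$. Such bounds remain the basis of comparisons with the multifractal model [16], but they do not count structures.

The closest geometric result is Constantin's bound on the mean area of the level sets of $|\omega|$ [7]. Level-set volumes for higher derivatives are controlled by Lions [20], Vasseur [24], Choi and Vasseur [5], and Vasseur and Yang [25]. Yang [27] obtained weak-type estimates for a local regularity scale. We know of no earlier a priori bound on the curvature or topology of these level sets. Such bounds, and the examples that test them, are the main contribution here.

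Regularity was assumed in [15]. We avoid that assumption, particularly since blowup has now been reported for smooth time-dependent forces [19]. We work with the suitable weak solutions of Caffarelli, Kohn and Nirenberg [3], which exist for all finite-energy data. The results are in §2 and §3, and the proofs are in the appendices.

## 2 Results based on averages over time and intensity

Choose units in which the viscosity is $1$ and the box is $\mathcal V=(\mathbb R/2\pi\mathbb Z)^3$. Consider
$$
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u+f(x),\qquad \operatorname{div}u=0, \tag{2.1}
$$
with $f$ smooth and divergence-free, and with $u$ and $f$ of mean zero. Throughout, $u$ is a suitable weak solution: it lies in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for every $T$ and satisfies the local energy inequality. By Leray's structure theorem it is smooth on an open set of times of full measure, which we call regular times.

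Put $\langle g\rangle=\limsup_{T\to\infty}T^{-1}\int_1^Tg\,dt$ and $Re^2=\langle|\mathcal V|^{-1}\int|u|^2\rangle$. Whenever $Re$ appears, we assume $Re\ge1$ and $f=Gr\,\phi$, where $Gr$ is the Grashof number and $\phi$ is a fixed shape on which constants may depend. Doering and Foias [11] showed that $\langle\int|\omega|^2\rangle\le C\,Gr\,Re$ and $Gr\le C\,Re^2$. Hence
$$
\eta^{-4}:=\Big\langle\int_{\mathcal V}|\omega|^2dx\Big\rangle+(1+Gr)^{4/3}\le C\,Re^3 . \tag{2.2}
$$
Thus $\eta$ is the Kolmogorov length, corrected by a forcing term of size $O(Re^{8/3})$.

Give $\nabla^iu$ the weight $i+1$ and $f$ the weight $3$. An **indicator** of degree $d$ is a field
$$
F=P(\nabla u,\dots,\nabla^nu,f)-c_0|u|^d,
$$
where $P$ is a polynomial homogeneous of weight $d\ge2$, $c_0\ge0$, and $d$ is even if $c_0>0$. Its **intensity** $\Lambda=(F_+)^{1/d}$ is an inverse length.

Examples are $|\omega|^2$ with $d=4$ and $|\nabla\omega|^2$ with $d=6$. In our units $\mathcal R_u$ is a multiple of $|u|$, so Gibbon's set is $\mathbb R^-=\{F_->0\}$ for an indicator
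$$
F_-=|\nabla\omega|^2-c_0|u|^6-c_1|f|^2 . \tag{2.3}
$$

At a regular time let $E_\kappa=\{\Lambda\ge\kappa\}$. By Sard's theorem its boundary $\Sigma_\kappa$ is a smooth closed surface, possibly empty, for almost every $\kappa>0$. Write $\mathrm{II}$ for its second fundamental form and $b_i$ for Betti numbers. Define
$$
M_3=\operatorname{vol}E_\kappa,\qquad M_2=\operatorname{area}\Sigma_\kappa,\qquad M_1=\int_{\Sigma_\kappa}|\mathrm{II}|\,dA,
$$
$$
M_0=\int_{\Sigma_\kappa}|\det\mathrm{II}|\,dA+\sum_{i=0}^3b_i(E_\kappa).
$$
A thin circular tube contributes about $2\pi$ times its length to $M_1$. The Betti numbers count components, handles and cavities.

**Theorem 1.** *Let $F$ be an indicator, $j\in\{0,1,2,3\}$, $\gamma>0$ and $q=\gamma+3-j$. There are an integer $m$ and a constant $C$, depending only on the formula for $F$ and on $\gamma$, with the following property. Suppose that*
$$
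0<\ell_0\le1,\qquad \ell_0^{\,3+i}\|\nabla^if\|_\infty\le1\quad(0\le i\le m+3). \tag{2.4}
$$
*If $q\ge4$, then for every $T>\ell_0^2$,*
$$
\int_{\ell_0^2}^T\!\int_0^\infty\kappa^{\gamma-1}M_j\,d\kappa\,dt\le C\int_0^T\!\!\int_{\mathcal V}|\omega|^{q/2}dx\,dt+CT\ell_0^{-q}. \tag{2.5}
$$
*For a force of fixed shape and $0<\gamma\le j+1$, there is the a priori bound*
$$
\Big\langle\int_0^\infty\kappa^{\gamma-1}M_j\,d\kappa\Big\rangle\le C_\phi\,\eta^{-q}\le C_\phi'\,Re^{3q/4}. \tag{2.6}
$$

The proof uses a local resolution length. At a regular time, let $\rho(x,t)$ be the supremum of those $r\le\ell_0$ for which
$$
|\nabla^iu(\cdot,t)|\le r^{-i-1}\ \text{ on }B(x,r),\qquad 1\le i\le m .
$$
Appendix A chooses $m$ and proves, at each regular time and for every $\gamma>0$,
$$
\int_0^\infty\kappa^{\gamma-1}M_j\,d\kappa\le C\int_{\mathcal V}\rho^{-q}dx. \tag{2.7}
$$
Appendix B proves, for $q\ge4$,
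$$
\int_{\ell_0^2}^T\!\int_{\mathcal V}\rho^{-q}dx\,dt\le C\int_0^T\!\!\int_{\mathcal V}|\omega|^{q/2}dx\,dt+CT\ell_0^{-q}. \tag{2.8}
$$
At $q=4$ this is a forced, strong-type form of an estimate in [27]. The strong type is what allows all levels to be summed.

Together, (2.7) and (2.8) give (2.5). For (2.6), take $\ell_0=c_\phi(1+Gr)^{-1/3}$. Then (2.8) gives $\langle\int\rho^{-4}\rangle\le C\eta^{-4}$. The condition $\gamma\le j+1$ means $q\le4$, so Hölder's inequality and (2.7) finish the proof.

The next result, proved in Appendix C, tests the first term on the right of (2.5).

**Theorem 2.** *(a) Let $F=|\nabla\omega|^2$. For every large integer $N$ there is a smooth steady solution of (2.1) with*
$$
\|\omega\|_\infty\le CN^2,\qquad\|\nabla^if\|_\infty\le C_iN^{i+5/2}\quad(i\ge0),
$$
*such that $M_j\ge cN^{3-j}$ for $j=1,2,3$ and almost every $\kappa$ with $\kappa/N$ in a fixed interval. For these $j$, both sides of (2.5) are of order $N^q$ per unit time, while $\ell_0$ can be chosen with $\ell_0^{-q}=o(N^q)$.*

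*(b) Let $f=0$, $F=|\omega|^2$, $j=0$ and $\gamma=1$. The dissipation $D=\int_0^T\!\int|\omega|^2$ in (2.5) cannot be replaced by any function that is $o(D)$ as $D\to\infty$, whatever the constant $C$.*

## 3 Results for the anomalies

Write $\overline M_j(\kappa)=\kappa^{-1}\int_\kappa^{2\kappa}M_j\,d\kappa'$. For every $\kappa>0$, (2.6) gives
$$
\langle\overline M_j(\kappa)\rangle\le C\,Re^{3(3-j)/4}\big(Re^{3/4}/\kappa\big)^{\gamma},\qquad0<\gamma\le j+1. \tag{3.1}
$$
We record five consequences of Theorem 1.

1. **The peaks of all anomalies are summable.** Take $F=F_-$. Let $A$ run over the components of the time slice of $\mathbb R^-$, and put $\Lambda_A=\max_A\Lambda$. At most $b_0(E_\kappa)$ of them have $\Lambda_A>\kappa$. Integrating in $\kappa$ gives
$$
\Big\langle\sum_A\Lambda_A\Big\rangle\le C\,Re^3 . \tag{3.2}
$$
For any indicator, $\int_0^\infty b_0(E_\kappa)\,d\kappa$ is the total prominence of the peaks of $\Lambda$. The highest peak counts with its full height, and each other peak with its height above the pass joining it to a higher one. So the total prominences of $|\omega|^{1/2}$ and $|\nabla\omega|^{1/3}$ have mean $O(Re^3)$. The bounds that follow from [14] control only the first term of each sum.

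2. **Landau's number bounds the number of structures.** Let $n(\kappa,t)$ count the components of $\{\Lambda>\kappa\}$ on which $\Lambda$ somewhere exceeds $2\kappa$. Each contains a component of $E_{\kappa'}$ for every $\kappa'\in(\kappa,2\kappa)$, so $n\le\overline M_0$. At every threshold, therefore,
$$
\langle n(\kappa)\rangle\le C_\gamma\,Re^{9/4}\big(Re^{3/4}/\kappa\big)^\gamma,\qquad0<\gamma\le1. \tag{3.3}
$$
This is $O(Re^{9/4})$ at $\kappa=Re^{3/4}$. For each $\delta>0$ it is $O(Re^{9/4+\delta})$ uniformly in $\kappa\ge1$.

3. **The regions that need $Re^3$ degrees of freedom are limited.** The local number of degrees of freedom in [15] is a multiple of $|\nabla\omega|$. Take $F=|\nabla\omega|^2$, $\kappa=Re$ and $\gamma=j+1$. In the averaged sense of (3.1), the region $|\nabla\omega|\gtrsim Re^3$ has volume $O(Re^{-1})$, area $O(1)$, filament length $O(Re)$, and $O(Re^2)$ components, handles and cavities.

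4. **The moment bounds of [15] follow.** The cases $(j,\gamma)=(0,1)$ and $(3,4)$ bound the means of $\|\Lambda\|_\infty$ and $\int\Lambda^4$ by $C\,Re^3$. For $s\ge4$, Young's inequality gives
$$
\Big(\int\Lambda^s\Big)^{1/(s-3)}\le\|\Lambda\|_\infty+\int\Lambda^4 .
$$
Taking $\Lambda=|\omega|^{1/2}$ and $\Lambda=|\nabla\omega|^{1/3}$ recovers both families.

5. **The inequality behind the splitting $\mathbb R^\pm$ follows.** For a smooth solution, (2.5) with $j=3$ and $\gamma=6$ bounds the mean of $\int|\nabla\omega|^2$ by that of $C\int|\omega|^3+C(1+Gr)^2$. Integration by parts gives $\|\omega\|_3^2\le C\|u\|_6\|\nabla\omega\|_2$. Applying Young's inequality before letting $T\to\infty$, we obtain
$$
\Big\langle\int|\nabla\omega|^2\Big\rangle\le C\Big\langle\int\mathcal R_u^6\Big\rangle+C(1+Gr)^2 .
$$

## 4 Summary and discussion: sheets versus filaments

The dissipation controls the number, length, area and volume of the intense regions. Vorticity and strain are treated alike, since the squared strain $|S|^2$ and the invariant $Q=\frac14|\omega|^2-\frac12|S|^2$ are also indicators.

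The bounds distinguish between shapes. By (3.1) and Markov's inequality, the fraction of time during which $\overline M_j(\kappa)\ge1$ is at most $C\,Re^3\kappa^{-j-1}$. Sheets of box-sized area are therefore rare beyond $\kappa\sim Re$. This is exactly the intensity that corresponds to Gibbon's count $\mathcal R_u^3$ when $\mathcal R_u\sim Re$. The analogous threshold is $Re^{3/2}$ for filaments of box length, and $Re^3$ for isolated spots.

Heuristically, Kolmogorov's theory has $Re^{9/4}$ peaks of intensity $Re^{3/4}$, and so a total prominence of $Re^3$. The exponent $3$, which looks far too large for one peak, is the natural one for their sum.

Three limitations remain. We count the components of time slices, not components in space-time. The forces in Theorem 2(a) change shape with $N$, so we have not shown that a fixed shape attains the powers of $Re$ in (2.6). Finally, that example supplies only of order $\eta^{-2}$ components, and whether steady forcing can sustain $\eta^{-3}$ is left open.

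## Appendix A. Proof of the geometric inequality (2.7)

Polynomial approximation on small cubes is Yomdin's method [28]. Buhovsky et al. [2] developed it for persistent Betti numbers. To add up topology over cubes of different sizes we use curvature integrals, in the spirit of Polterovich and Sodin [22].

**Lemma A.1.** *Let $k\ge2$ and $1\le l\le3$. Let $\phi_1,\dots,\phi_l$ have $C^k([0,1]^3)$ norms at most $1$, let $0<\delta_i\le1$, and put $\delta=\min\delta_i$. Then*
$$
\int_{\{|\phi_i|\le\delta_i\ \forall i\}}|d\phi_1\wedge\dots\wedge d\phi_l|\,dx\le C_k\,\delta_1\cdots\delta_l\,\delta^{-l/k}.
$$

*Proof.* Divide the cube into cubes of side $h=1/\lceil\delta^{-1/k}\rceil$. On each, write $\phi_i=\Pi_i+R_i$, where $\Pi_i$ is a Taylor polynomial of degree $k-1$. Then $|R_i|\le C\delta$ and $|\nabla R_i|\le C\delta/h$. In particular $|\Pi_i|\le C\delta_i$ on the set of integration.

Expand the wedge product. Consider a term whose polynomial factors have indices in $J$, and let $a=|J|$. A component of $\bigwedge_Jd\Pi_i$ is a Jacobian in $a$ of the coordinates.

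Freeze the other coordinates. By Bézout's theorem, the map $(\Pi_i)_{i\in J}$ takes each value at no more than $k^a$ points where this Jacobian is nonzero. The area formula bounds the integral of its modulus by $C\prod_J\delta_i$.

Now integrate over the frozen coordinates and include the remainders. The term contributes at most
$$
Ch^{3-a}(\delta/h)^{l-a}\prod_J\delta_i\le Ch^{3-l}\delta_1\cdots\delta_l .
$$
Summing over the $h^{-3}$ cubes proves the lemma. ∎

**Lemma A.2.** *Let $k>\max(4,4d/\gamma)$, and let $\Phi$ be smooth with $\|\Phi\|_{C^{k+1}([0,1]^3)}\le H$. For regular values $s$, put*
$$
\mu(s)=\int_{\{\Phi=s\}}\big(1+|\mathrm{II}|+|\det\mathrm{II}|\big)\,dA .
$$
*Then $\int_0^\infty\kappa^{\gamma-1}\mu(\kappa^d)\,d\kappa\le C(H,k,d,\gamma)$.*

*Proof.* Dividing $\Phi$ by a constant only relabels its levels. So assume that $\Phi$ and $G=\nabla\Phi$ have $C^k$ norms at most $1$.

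Put $\sigma_1=|\mathrm{II}|$ and $\sigma_2=|\det\mathrm{II}|$. Up to sign, $\mathrm{II}$ is the tangential block of $\nabla G/|G|$. The restriction of a form $\alpha$ to the level surface has norm $|d\Phi\wedge\alpha|/|G|$. Write $dG_I=\bigwedge_{i\in I}dG_i$. Then, for $l=1,2$ and $G\ne0$,
$$
|G|\sigma_l\le|G|^{-l}\sum_{|I|=l}|d\Phi\wedge dG_I|\le|G|^{1-l}\sum_{|I|=l}|dG_I| . \tag{A.1}
$$

Fix $0<\epsilon\le1$. For dyadic $g\le1$, integrate (A.1) over $\{|\Phi|\le\epsilon,\ g/2<|G|\le g\}$ and apply Lemma A.1.

- If $g\ge\epsilon$, the middle expression gives $Cg^{-l}\cdot\epsilon g^l\epsilon^{-(l+1)/k}\le C\epsilon^{1-3/k}$. There are $O(\log(2/\epsilon))$ such $g$.
- If $g<\epsilon$, the last expression gives $Cg^{1-l/k}$. These terms sum to at most $C\epsilon^{1-2/k}$.

Lemma A.1 also gives $\int_{\{|\Phi|\le\epsilon\}}|G|\le C\epsilon^{1-1/k}$. By the coarea formula,
$$
\int_0^\epsilon\mu(s)\,ds\le C\epsilon^{1-4/k}.
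$$
The integral in the lemma equals $d^{-1}\int_0^1s^{\gamma/d-1}\mu(s)\,ds$. It is therefore at most $C\sum_{i\ge0}2^{-i(\gamma/d-4/k)}<\infty$. ∎

**The partition.** Fix $k$ as in Lemma A.2 and put $m=n+k+1$. At a regular time, $\rho$ has a positive lower bound. Hence $\mathcal V$ is partitioned by finitely many maximal dyadic cubes $Q$ with $\operatorname{diam}Q<\sup_Q\rho$.

Let $r=r_Q\le\ell_0$ be the side of $Q$. The parent of $Q$ fails the condition, so $\rho\le2\operatorname{diam}Q$ on $Q$. Thus
$$
\sum_Qr_Q^{\,3-q}\le C\int_{\mathcal V}\rho^{-q}dx . \tag{A.2}
$$

Rescale $Q$ to the unit cube, replacing $u,f,F$ by $\tilde u=ru$, $\tilde f=r^3f$ and $\Phi=r^dF$. The derivatives of $\tilde u$ of orders $1,\dots,m$ are bounded by $1$. By (2.4), so are those of $\tilde f$ of orders $0,\dots,m$.

If $\Phi\le0$ throughout, the cube meets no $E_\kappa$. Otherwise $c_0|\tilde u|^d\le C$ at one point, and hence everywhere in the cube. So $\|\Phi\|_{C^{k+1}}\le C$, and $\Lambda\le C/r$ on $Q$.

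Apply Lemma A.2 and scale back. The contribution of $Q$ to $\int\kappa^{\gamma-1}M_j\,d\kappa$ is at most
$$
Cr^{\,j-\gamma}=Cr^{\,3-q}\qquad(j=1,2,3).
$$
For $j=3$ this uses only $\Lambda\le C/r$. The curvature part of $M_0$ obeys the same bound with $j=0$.

**The Betti numbers.** For a closed surface in Euclidean space, Chern and Lashof [4] bound the sum of the Betti numbers by a dimensional constant times $\int|\det A_\xi|$. The integral is over the unit normal bundle, and $A_\xi$ is the shape operator.

Embed $\mathcal V$ isometrically in $\mathbb R^6$ as a product of circles. The shape operators of $\Sigma_\kappa$ then have the form $a\,\mathrm{II}+B$ with $|a|\le1$ and $|B|\le C$. Hence
$$
\sum_ib_i(\Sigma_\kappa)\le C\int_{\Sigma_\kappa}\big(1+|\mathrm{II}|+|\det\mathrm{II}|\big)\,dA .
$$
The Mayer–Vietoris sequence gives $b_i(E_\kappa)\le b_i(\Sigma_\kappa)+b_i(\mathcal V)$. Also, $E_\kappa$ is empty for $\kappa>C\max_Qr_Q^{-1}$. Since $r_Q\le1$, it follows that
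$$
\int_0^\infty\kappa^{\gamma-1}\sum_ib_i(E_\kappa)\,d\kappa\le C\sum_Qr_Q^{-\gamma}.
$$
With (A.2), this proves (2.7). ∎

## Appendix B. Proof of the resolution estimate (2.8)

The moving frame and the use of the pressure Hessian come from [24, 5]. Regularity criteria with pressure merely integrable in time appear in [17]. The comparison of trajectories follows [9], and the final partition is of the kind used by Weidl [26].

Fix a smooth radial $\varphi\ge0$, supported in $B_1$, with integral $1$. Put $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$ and $Q_r=B_r\times(-r^2,0)$. Let $R_i$ denote the Riesz transforms.

### B.1 A local criterion

We use Theorem 2.1 of Jia and Šverák [18]. It concerns suitable weak solutions in $Q_1$ of
$$
\partial_sw-\Delta w+(a+w)\cdot\nabla w+w\cdot\nabla a+\nabla\Pi=0,\qquad\operatorname{div}w=\operatorname{div}a=0. \tag{B.1}
$$
If $\|w\|_{L^3}+\|\Pi\|_{L^{3/2}}+\|a\|_{L^6}$ is below an absolute constant, then $|w|\le C$ in $Q_{1/2}$.

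**Lemma B.1.** *There is $\epsilon_1>0$ with the following property. Let $(v,\pi)$ be a suitable weak Navier–Stokes solution in $B_8\times(-1,0)$, with divergence-free force $g$ and with $\int\varphi v\,dy=0$ at all times. Suppose that, for some $\epsilon\le\epsilon_1$,*
$$
\int_{-1}^0\Big(\|\nabla v\|_{L^{12/7}(B_8)}^2+\|\varphi*\nabla^2\pi\|_{L^\infty(B_7)}\Big)ds+\sup_s\|g\|_{C^{m+3}(B_8)}\le\epsilon .
$$
*Then $|\nabla^iv|\le C_m$ in $Q_{1/8}$ for $1\le i\le m$.*

*Proof. Step 1: the pressure.* Let $\alpha(s)=\|v\|_{L^4(B_8)}$. The Sobolev–Poincaré inequality gives $\int\alpha^2ds\le C\epsilon$.

Put $\pi_1=R_iR_j(v_iv_j1_{B_8})$, so that $\|\pi_1\|_2\le C\alpha^2$. The remainder $\pi_2=\pi-\pi_1$ is harmonic in $B_8$, and we normalize $\pi$ so that $\pi_2(0,s)=0$. The mean value property gives
$$
\nabla^2\pi_2=\varphi*\nabla^2\pi-\nabla^2\varphi*\pi_1\ \text{ in }B_7,\qquad\nabla\pi_2(0)=\int\varphi\nabla\pi+\int\pi_1\nabla\varphi .
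$$
Testing the momentum equation with $\varphi$ gives $|\int\varphi\nabla\pi|\le C(\alpha+\alpha^2+\epsilon)$. Therefore
$$
\int_{-1}^0\|\pi\|_{L^2(B_7)}ds\le C\epsilon^{1/2}.
$$

*Step 2: the energy.* Take a cutoff $\zeta$ supported in $B_7\times(-1,0]$ and equal to $1$ on $Q'=B_6\times(-\frac12,0)$. Let $\mathcal E=\operatorname{ess\,sup}_s\|\zeta v\|_2^2$. The local energy inequality with test function $\zeta^2$ yields
$$
\mathcal E+\iint\zeta^2|\nabla v|^2\le C\int\alpha^2ds+C\mathcal E^{1/2}\int\big(\alpha^2+\|\pi\|_{L^2(B_7)}+\epsilon\big)ds .
$$
The left side is thus at most $C\epsilon$. Interpolation gives $\|v\|_{L^3(Q')}\le C\epsilon^{1/2}$.

*Step 3: removal of the force and the harmonic pressure.* For $s>-\frac12$ put $\pi_3=R_iR_j(v_iv_j1_{B_6})$. Then $\|\pi_3\|_{L^{3/2}(Q')}\le C\epsilon$, and $\pi-\pi_3$ is harmonic in $B_6$. So $g_1=g-\nabla(\pi-\pi_3)$ is divergence-free there, and
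$$
\int_{-1/2}^0\|g_1\|_{C^4(B_5)}ds\le C\epsilon^{1/2}.
$$

Choose $\chi\in C_c^\infty(B_5)$ equal to $1$ on $B_4$, and set
$$
g_2=\operatorname{curl}\Big(\chi(y)\int_0^1\theta\,g_1(\theta y,s)\times y\,d\theta\Big).
$$
This field is divergence-free, equals $g_1$ on $B_4$, and has $L^1_sH^3(\mathbb R^3)$ norm at most $C\epsilon^{1/2}$.

Let $a$ be the strong Navier–Stokes solution on $\mathbb R^3$ with force $g_2$ and $a(-\frac12)=0$. It satisfies
$$
\tfrac d{ds}\|a\|_{H^3}\le C\|a\|_{H^3}^2+\|g_2\|_{H^3}.
$$
For small $\epsilon$ it therefore exists up to $s=0$, with $\|a\|_{H^3}\le C\epsilon^{1/2}$. Its pressure obeys $\|\pi_a\|_{3/2}\le C\epsilon$.

Now $w=v-a$ and $\Pi=\pi_3-\pi_a$ solve (B.1) in $B_4\times(-\frac12,0)$. This solution is suitable. To see it, add the local energy inequality for $v$ to the equality for $a$, and subtract the local identity for $v\cdot a$. That identity is valid because $a\in C_sH^3$ and $\partial_sa\in L^1_sH^1$. The cited theorem, rescaled to $Q_{1/2}$, gives $|v|\le C$ in $Q_{1/4}$.

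*Step 4: derivatives.* In $Q_{1/4}$ we now control $\|v\|_\infty$, $\|\nabla v\|_2$ and the spatial derivatives of $g$. Serrin's interior estimates for the vorticity equation [23] then bound the spatial derivatives of $v$ up to order $m$ in $Q_{1/8}$. ∎

### B.2 A controlling function

Extend all fields periodically, and let $\mathcal M$ be the spatial maximal operator. At regular times define
$$
W(x,t)=\big(\mathcal M|\nabla u|^{12/7}\big)^{7/6}(x)+\sup_{0<\ell\le1}\ \sup_{|z-x|\le8\ell}|\varphi_\ell*\nabla^2p|(z).
$$
We claim that
$$
\int_{\mathcal V}W^{q/4}dx\le C_q\int_{\mathcal V}|\omega|^{q/2}dx\qquad(q\ge4). \tag{B.2}
$$
For the first term of $W$ this follows from the maximal theorem and the Calderón–Zygmund inequality. The same argument covers the second term when $q>4$, because $-\Delta p=\partial_iu_j\partial_ju_i$.

For $q=4$, put $\hat u=\operatorname{curl}(\chi(-\Delta)^{-1}\omega)$, where now $\chi\in C_c^\infty(\mathbb R^3)$ equals $1$ on $B_{30}$. Then $\hat u=u$ on $B_{30}$ and $\|\hat u\|_{H^1}\le C\|\omega\|_2$. Let $\hat p=R_iR_j(\hat u_i\hat u_j)$.

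The div-curl theorem [6] bounds $\nabla^2\hat p$ in the Hardy space $\mathcal H^1(\mathbb R^3)$ by $C\|\omega\|_2^2$. Its nontangential maximal function has the same bound in $L^1$ [13]. Finally, $p-\hat p$ is harmonic in $B_{30}$, with $L^3$ norm at most $C\|\omega\|_2^2$. Its Hessian obeys that bound pointwise in $B_{15}$. This proves (B.2).

### B.3 Following a particle

By DiPerna and Lions [10], $u$ has a measure-preserving flow whose paths solve $\dot X=u(X,t)$ for almost every starting point. By (B.2), $W(X(t),t)$ is integrable on $(0,T)$ for almost every path. Fix such a path.

There are constants $\epsilon\in(0,\frac12)$ and $c>0$ such that, at any regular time $t\in[\ell^2,T]$,
$$
\ell\le\epsilon\ell_0\quad\text{and}\quad\ell^2\int_{t-\ell^2}^tW(X(\tau),\tau)\,d\tau\le\epsilon\qquad\Longrightarrow\qquad\rho(X(t),t)\ge c\ell . \tag{B.3}
$$

To prove this, solve $\dot Y=(\varphi_\ell*u)(Y,\tau)$ backwards from $Y(t)=X(t)$. As long as $|X-Y|\le\ell$,
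$$
|\dot X-\dot Y|\le C\ell\,\mathcal M(\nabla u)(X)\le C\ell\,W(X)^{1/2}.
$$
The Cauchy–Schwarz inequality and continuity give $|X-Y|\le C\epsilon^{1/2}\ell<\ell$ throughout $[t-\ell^2,t]$.

By (2.1), $\varphi_\ell*u$ is Lipschitz in space and time, so $\ddot Y$ is bounded. With $\tau=t+\ell^2s$, set
$$
v=\ell\big(u(Y+\ell y,\tau)-\dot Y\big),\qquad\pi=\ell^2\big(p(Y+\ell y,\tau)+\ell\,\ddot Y\cdot y\big),\qquad g=\ell^3f(Y+\ell y).
$$
This change of frame preserves the equations and the local energy inequality, and it gives $\int\varphi v=0$.

The definition of $W$ and (2.4) bound the left side of the hypothesis of Lemma B.1 by $C\epsilon$. For small $\epsilon$ the lemma applies, and its bounds extend to $s=0$ because $t$ is regular. Hence $|\nabla^iu(\cdot,t)|\le C\ell^{-i-1}$ on $B(X(t),\ell/8)$, which proves (B.3).

### B.4 Integration in time

Put $h_0=\epsilon^2\ell_0^2$ and $\sigma(t)=W(X(t),t)+\epsilon h_0^{-2}$. For $t\ge h_0$, let $h(t)\in(0,h_0]$ be the unique solution of
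$$
h\int_{t-h}^t\sigma\,d\tau=\epsilon .
$$
By (B.3), $\rho(X(t),t)^2\ge c^2h(t)$ at regular times. We claim that
$$
\int_{2h_0}^Th^{-q/2}dt\le C\int_0^T\sigma^{q/4}dt\qquad(q\ge4). \tag{B.4}
$$
For $q>4$ this is the maximal theorem in time, since $\epsilon h^{-2}$ is the average of $\sigma$ over $[t-h,t]$.

For $q=4$, put $t_0=T$ and $t_{i+1}=t_i-h(t_i)$ for as long as $t_i\ge h_0$. The process terminates because $h\ge\epsilon/\int_0^T\sigma$. The intervals $I_i=[t_{i+1},t_i]$ satisfy $\int_{I_i}\sigma=\epsilon/|I_i|$.

If $I_i$ meets $[2h_0,T]$, then $I_{i+1}$ is defined. Put $\beta_i=\frac12\min(|I_i|,|I_{i+1}|)$. For $t\in I_i$,
$$
(t-t_{i+1})\int_{t_{i+1}}^t\sigma\le\epsilon,\qquad\beta_i\int_{t-\beta_i}^t\sigma\le\beta_i\int_{I_i\cup I_{i+1}}\sigma\le\epsilon .
$$
So $h(t)\ge\max(t-t_{i+1},\beta_i)$, and
$$
\int_{I_i}h^{-2}dt\le\frac2{\beta_i}\le\frac4\epsilon\int_{I_i\cup I_{i+1}}\sigma\,d\tau .
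$$
Summing over $i$ proves (B.4).

Now integrate (B.4) over all starting points. The flow preserves measure and $2h_0\le\ell_0^2$, so (B.2) gives (2.8). ∎

## Appendix C. Proof of Theorem 2

**(a)** We fill a centrifugally unstable column with Taylor vortices at the viscous cutoff. The construction rests on their classical analogy with convection rolls.

*The rolls.* In $2\pi$-periodic variables $(\xi,\zeta)$, with $b=(\psi_\zeta,-\psi_\xi)$, consider
$$
b\cdot\nabla b+\nabla\Pi=\Delta b+\vartheta e_\xi,\qquad b\cdot\nabla\vartheta=\Delta\vartheta+R\,\psi_\zeta . \tag{C.1}
$$
Take $\psi$ odd in both variables, and $\vartheta$ odd in $\xi$ and even in $\zeta$. Eliminate $\Pi$ by taking the curl, and linearize at zero.

On the mode with wavenumbers $n,l\ge1$, the determinant is a nonzero multiple of $(n^2+l^2)^3-Rl^2$. The modes with $l=0$ are invertible. At $R=8$ only the mode $n=l=1$ is singular, and the zero is simple.

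The Crandall–Rabinowitz theorem [8] and elliptic regularity therefore give a smooth branch of smooth solutions,
$$
\psi_s=s\sin\xi\sin\zeta+O(s^2),\qquad\vartheta_s=4s\sin\xi\cos\zeta+O(s^2),\qquad R(s)=8+O(s).
$$
The pressure $\Pi_s$ is periodic because $\vartheta_s$ has mean zero. We normalize it to have mean zero too.

*The column.* Use cylindrical coordinates $(r,\theta,z)$ in $[-\pi,\pi]^3$. Fix a small $s_0>0$. Choose $s\in C_c^\infty(1,2)$ with $0\le s\le s_0$ and $s=s_0$ on $[\frac54,\frac74]$. Define $\Omega\ge1$ on $[1,2]$ by
$$
(r^4\Omega^2)'=-r^3R(s(r)),\qquad\Omega(2)=1,
$$
and extend it to a function in $C_c^\infty(0,3)$. On $[1,2]$ we then have $2\Omega(2\Omega+r\Omega')=-R(s(r))$.

Put $\Psi=\psi_{s(r)}(Nr,Nz)$ and $u=V+w$, where
$$
V=N^2r\Omega\,e_\theta,\qquad w=\Psi_z\,e_r-\frac{(r\Psi)_r}{r}\,e_z+\frac{N\vartheta_{s(r)}(Nr,Nz)}{2\Omega}\,e_\theta ,
$$
and $w=0$ outside $1<r<2$. This field is smooth, periodic, divergence-free and of mean zero, with $|\omega|\le CN^2$.

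The term $V\cdot\nabla V$ is a gradient, and
$$
V\cdot\nabla w+w\cdot\nabla V=N^2\big(-2\Omega w_\theta\,e_r+(2\Omega+r\Omega')w_r\,e_\theta\big).
$$
Add $N^2\Pi_{s(r)}(Nr,Nz)$ to the pressure of $V$. The terms of order $N^3$ in $u\cdot\nabla u+\nabla p-\Delta u$ then cancel by (C.1).

What remains has $i$-th derivatives $O(N^{2+i})$. Let $f$ be its Leray projection, so that $u$ solves (2.1) exactly. The projection is bounded on $C^{i,1/2}$, which gives $\|\nabla^if\|_\infty\le C_iN^{i+5/2}$. Thus (2.4) holds with
$$
\ell_0^{-1}=CN^{(m+11/2)/(m+6)}=o(N).
$$

*The level sets.* Where $s=s_0$, with $(\xi,\zeta)=(Nr,Nz)$,
$$
N^{-6}|\nabla\omega|^2=|\nabla\Delta\psi_{s_0}|^2+\frac{|\nabla^2\vartheta_{s_0}|^2}{4\Omega^2}+O(N^{-1})=s_0^2\big[(4+8\Omega^{-2})Z+O(s_0)\big]+O(N^{-1}),
$$
where $Z=\frac12(1-\cos2\xi\cos2\zeta)$. Each maximum of $Z$ has value $1$ and lies at the centre of a square on whose sides $Z=\frac12$.

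Choose a fixed annulus on which $4+8\Omega^{-2}$ is within one per cent of a constant $H$. Take $s_0$ small, then $N$ large, and consider the levels
$$
0.6H\le\frac{\kappa^6}{s_0^2N^6}\le0.9H .
$$
The meridional section of the annulus contains at least $cN^2$ of these squares. In each, $E_\kappa$ contains a disc of radius $c/N$ and avoids the sides. For regular $\kappa$, a closed level curve therefore surrounds the disc.

Rotate about the axis. Each square contributes at least $cN^{-2}$ to $M_3$ and $cN^{-1}$ to $M_2$. The closed curve is a line of curvature with total curvature at least $2\pi$, so the square also contributes at least $4\pi^2$ to $M_1$. Summing over the squares proves (a).

**(b)** The ABC field $U=(\sin z+\cos y,\ \sin x+\cos z,\ \sin y+\cos x)$ satisfies $\operatorname{curl}U=U$. Hence $u=ANe^{-N^2t}U(Nx)$ solves the unforced equations. Moreover,
$$
|U|^2=6-(\sin z-\cos y)^2-(\sin x-\cos z)^2-(\sin y-\cos x)^2
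$$
attains the value $6$ on a finite nonempty set. So $E_\kappa$ has at least $N^3$ components when $\kappa/\max\Lambda$ lies in a fixed interval just below $1$.

Take $\ell_0=1/N$ and $T=2/N^2$. The left side of (2.5) is at least $cA^{1/2}N^2$. On the right, $T\ell_0^{-4}=2N^2$ and $D=c'A^2N^2$. Given $C$, fix $A$ with $cA^{1/2}>4C$ and let $N\to\infty$. The inequality then fails if $D$ is replaced by $o(D)$. ∎

## References

1. G. K. Batchelor and A. A. Townsend, Proc. R. Soc. A 199 (1949), 238.
2. L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin and V. Stojisavljević, *Coarse nodal count and topological persistence*, arXiv:2206.06347.
3. L. Caffarelli, R. Kohn and L. Nirenberg, Comm. Pure Appl. Math. 35 (1982), 771.
4. S.-S. Chern and R. K. Lashof, Michigan Math. J. 5 (1958), 5.
5. K. Choi and A. Vasseur, Ann. Inst. H. Poincaré C 31 (2014), 899.
6. R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, J. Math. Pures Appl. 72 (1993), 247.
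7. P. Constantin, *Navier–Stokes equations and area of interfaces*, Comm. Math. Phys. 129 (1990), 241.
8. M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. 8 (1971), 321.
9. G. Crippa and C. De Lellis, J. Reine Angew. Math. 616 (2008), 15.
10. R. J. DiPerna and P.-L. Lions, Invent. Math. 98 (1989), 511.
11. C. R. Doering and C. Foias, J. Fluid Mech. 467 (2002), 289.
12. J. H. Elsas, A. S. Szalay and C. Meneveau, arXiv:1708.05409.
13. C. Fefferman and E. M. Stein, Acta Math. 129 (1972), 137.
14. C. Foias, C. Guillopé and R. Temam, Comm. Partial Differential Equations 6 (1981), 329.
15. J. D. Gibbon, *Estimating intermittency in three-dimensional Navier–Stokes turbulence*, arXiv:0809.1811.
16. J. D. Gibbon and D. Vincenzi, arXiv:2603.19125.
17. C. Guevara and N. C. Phuc, arXiv:1702.00449.
18. H. Jia and V. Šverák, Invent. Math. 196 (2014), 233; arXiv:1204.0529.
19. Z. Lei and X. Ren, arXiv:2611.41379, which simplifies a construction announced by OpenAI in September 2026.
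20. P.-L. Lions, *Mathematical Topics in Fluid Mechanics*, Vol. 1, Oxford, 1996.
21. S. Mallick, Y. Ramamurthi, S. K. Malapaka and A. Chattopadhyay, arXiv:2605.17560.
22. L. Polterovich and M. Sodin, Math. Proc. Cambridge Philos. Soc. 143 (2007), 459.
23. J. Serrin, Arch. Rational Mech. Anal. 9 (1962), 187.
24. A. Vasseur, arXiv:0904.2422.
25. A. Vasseur and J. Yang, arXiv:2009.14291.
26. T. Weidl, Comm. Math. Phys. 178 (1996), 135.
27. J. Yang, *Vorticity interior trace estimates and higher derivative estimates via blow-up method*, arXiv:2308.09350.
28. Y. Yomdin, Topology 24 (1985), 145.
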